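# Discriminants with many singular points in the Grothendieck ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be an ample line bundle on a smooth projective variety of dimension $d$. For fixed $s$, Vakil and Wood computed the limiting motivic probability that a section of $\mathcal L^{j}$ has exactly $s$ singular points. We determine how fast $s$ may grow with $j$. Their formula remains valid for $s\le cj^m$, where $m$ is the least positive integer with $m!+2m>d$, and this exponent is optimal for every polarized variety over every field. If one counts only sections whose singular points impose independent conditions, the formula holds essentially throughout the range in which such sections can exist.

## 1. Introduction

The main theorem of Vakil and Wood [VW, Thm. 1.13] expresses the motivic probability that a very ample divisor has exactly $s$ singular points in terms of zeta values. There $s$ is fixed and the degree $j$ tends to infinity. We let both grow, and prove three results.

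**I.** *(Theorem 1.3, the range of validity.)* The formula holds for $s\le cj^m$ and breaks down at $s=Cj^m$, where the exponent $m$ depends only on the dimension. The range is superlinear in every dimension $d\ge3$, and $m\to\infty$ with $d$.

**II.** *(Theorem 1.5, regular sections.)* The breakdown is caused by sections whose singular points impose dependent conditions. Without them, the formula holds whenever $h^0(\mathcal L^j)-(d+1)s\to\infty$.

**III.** *(Theorem 1.6, beyond the threshold.)* For $s$ between $j^k$ and $j^{k+1}$, with $k\le d/2$, we find the asymptotic codimension of the locus of sections with $s$ singular points.

**1.1. Notation and background: the Grothendieck ring.** Let $\mathbb K$ be a field and $\mathcal M$ its Grothendieck ring of varieties. In positive characteristic we also impose $[Y]=[Y']$ whenever a morphism $Y\to Y'$ is bijective on geometric points. This relation is automatic in characteristic $0$, and is already needed in [VW]; see its erratum and [BH, §2].

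Let $\mathbf L=[\mathbb A^1]$, and let $\widehat{\mathcal M}$ be the completion of $\mathcal M[\mathbf L^{-1}]$ for the dimension filtration. If $Y$ is a nonempty constructible set, then $[Y]\mathbf L^{-i}$ has dimension exactly $\dim Y-i$ in $\widehat{\mathcal M}$, because the virtual Poincaré polynomial of $Y$ has degree $2\dim Y$ [CNS, Ch. 2].

Throughout, $X$ is a smooth projective variety of pure dimension $d>0$, and $\mathcal L$ is an ample line bundle on $X$. Let $\mathrm{Sym}^n_{[s]}X\subset \mathrm{Sym}^nX$ be the locus of cycles supported on exactly $s$ geometric points. Put
$$\mathbf Z_X(t)=\sum_n[\mathrm{Sym}^nX]t^n,\qquad \mathbf Z^{[s]}_X(t)=\sum_n[\mathrm{Sym}^n_{[s]}X]t^n,\qquad \mathbf P_s=\frac{\mathbf Z_X^{[s]}(\mathbf L^{-d-1})}{\mathbf Z_X(\mathbf L^{-d-1})}.$$

**1.2. Hypersurfaces with many singular points.** Write $H_j=H^0(X,\mathcal L^j)$ and $r=r_j=\dim H_j$. Let $H_j^s\subset H_j$ be the set of sections with exactly $s$ singular geometric points, and set
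$$E(j,s)=[H_j^s]\,\mathbf L^{-r}-\mathbf P_s .$$
The theorem of Vakil and Wood says that $E(j,s)\to0$ for fixed $s$. The main term $\mathbf P_s$ has dimension exactly $-s$ (§3.2). So when $s$ varies, the right question is whether $\mathbf L^sE(j,s)\to0$.

**1.3. Theorem. —** *Let $m$ be the least positive integer with $m!+2m>d$. There are constants $c,C>0$, depending on $(X,\mathcal L)$, such that the following hold for all large $j$.*

*(a) If $s\le cj^m$, then $\dim \mathbf L^sE(j,s)\le -cj$.*

*(b) If $s\ge Cj^m$, then $\dim \mathbf L^sE(j,s)\ge -C$. When $d=2$ we assume here that also $s\le cj^2$.*

*1.4. Remarks.*

(i) The first values of the exponent are:

| $d$ | 1–2 | 3–5 | 6–11 | 12–31 | 32–129 |
|---|---|---|---|---|---|
| $m$ | 1 | 2 | 3 | 4 | 5 |

(ii) Here is the source of the factorial. A section can be made to have about $Dj^k$ singular points on a $k$-dimensional subvariety of degree $D$, at the cost of about $(d-2k+1)Dj^k/k!$ conditions. The cost per point is
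$$\gamma_k:=\frac{d-2k+1}{k!},$$
whereas a singular point in general position costs one condition. The integer $m$ is the first $k$ with $\gamma_k\le1$. The main work is to prove that no arrangement of singular points is cheaper.

(iii) The theorem determines the exponent but not the best constants $c$ and $C$. On surfaces, (b) makes no claim for $s>cj^2$.

Call a finite set $\Sigma\subset X$ *regular* (for $\mathcal L^j$) if $H_j$ surjects onto the direct sum of the spaces of $1$-jets at the points of $\Sigma$. Split $H_j^s=H_j^{s,\mathrm{reg}}\sqcup H_j^{s,\mathrm{irr}}$ according to whether the singular set is regular. Clearly $H_j^{s,\mathrm{reg}}$ is empty if $(d+1)s\ge r$.

**1.5. Theorem. —** *Suppose $X$ is geometrically irreducible. There is $c>0$ such that for all large $j$ and all $s$ with $(d+1)s<r$,*
$$\dim \mathbf L^s\left([H_j^{s,\mathrm{reg}}]\,\mathbf L^{-r}-\mathbf P_s\right)\le-\big\lfloor c\min\big(j,\ r-(d+1)s\big)\big\rfloor .$$

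**1.6. Theorem. —** *Let $1\le k\le d/2$. If $s=s_j$ satisfies $s/j^k\to\infty$ and $s/j^{k+1}\to0$, then*
$$\lim_{j\to\infty}\frac{\operatorname{codim}H_j^s}{s}=\min(1,\gamma_k).$$

We next describe three circles of earlier work.

*1.7. First motivation: motivic Bertini theorems.* Bilu and Howe [BH] reproved and greatly generalized the theorem of Vakil and Wood, with error terms whose dimension decreases linearly in $j$. Das and Howe [DH] gave a cohomological version for $s=0$. Gunther [Gu] proved the analogue for point counts with $s$ fixed. Banerjee [Ba] sharpened the rate of convergence for $s=0$ by studying Cayley–Bacharach sets. The motivic arguments in these papers control sets of $O(j)$ points. As far as we know, no superlinear range of $s$ was previously available.

*1.8. Second motivation: Severi varieties.* For families of singular curves, much is known about irreducibility and expected dimension; see the survey [GLS]. In higher dimension, the criteria we know are linear in $j$. For example, Kloosterman [K1] shows that the family of nodal surfaces of degree $j\ge 8$ in $\mathbb P^3$ is smooth of the expected dimension up to $4j-5$ nodes, and that the tangent space can be too large at $4j-4$ nodes. The dimension remains correct for much longer.

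**1.9. Corollary. —** *Let $\mathbb K=\mathbb C$ and let $X$ be irreducible. For large $j$ and $s\le cj^m$, the sections in $H_j^s$ having only nodes form an irreducible variety of codimension $s$.*

*1.10. Third motivation: interpolation.* Theorem 1.3(a) rests on an inequality for Hilbert functions of finite sets, Proposition 4.1. Its proof borrows several ideas.

- The bounds in Lemma 4.3(a) and (b) are those of Chardin [Ch] and Chardin–Philippon [CP]. We include proofs, using the Bézoutian as in [SS].
- Finite-degree closures of finite sets appear in Nie–Wang [NW], and related multi-scale arguments in Walsh [W].
- Lemma 4.4 uses a valuation as in the theory of Newton–Okounkov bodies [KK]. Its constant is the one predicted by the Eisenbud–Green–Harris conjecture [EGH], a proof of which in characteristic $0$ was recently announced [O]. We do not use that conjecture.

Theorem 1.5 uses the asymptotic theorem of Alexander and Hirschowitz [AH] and an infinitesimal argument in the style of Terracini. For other results on the dimension of the locus of irregular sets, see [BBF]. The equations used in §6 are of classical type; compare [Se] and [K2].

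**1.11. Question. —** *Let $s^*(j)$ be the least $s$ with $\operatorname{codim}H_j^{s,\mathrm{irr}}\le s$. For $d\ge3$, does $s^*(j)/j^m$ converge, and what is the limit for $\mathbb P^3$?*

## 2. Notation for finite sets and configuration spaces

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\mathbb K$. For a finite collection $z$ of $\Omega$-points of varieties, $\operatorname{td}(z)$ is the transcendence degree over $\mathbb K$ of the field they generate. Define $\operatorname{td}(z/F)$ similarly for an intermediate field $F$. The dimension of a constructible set is the maximum of $\operatorname{td}$ on its $\Omega$-points.

Let $\mathrm{Conf}^sX$ parametrize $s$-element subsets of $X$. Define
$$\beta_j(s)=ds-\dim\{\Sigma\in\mathrm{Conf}^sX:\ \Sigma\text{ is not regular for }\mathcal L^j\},$$
with $\beta_j(s)=\infty$ if this locus is empty. A set containing an irregular set is irregular, so $\beta_j(s)$ is nonincreasing in $s$.

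A *composition* $\mu=(\mu_1,\dots,\mu_l)$ is a possibly empty sequence of positive integers. Put $\ell(\mu)=l$ and $|\mu|=\sum\mu_i$. Let $w_{s,\mu}$ parametrize tuples $(Z,T_1,\dots,T_l)$ of pairwise disjoint subsets of $X$ of sizes $s,\mu_1,\dots,\mu_l$. It has dimension $d(s+|\mu|)$.

Let $R=\Omega[x_1,\dots,x_M]$, and let $R_t$ be the space of polynomials of degree at most $t$. For a closed subscheme $Y\subset\mathbb A^M_\Omega$, put
$$I_Y(t)=I_Y\cap R_t,\qquad h_Y(t)=\dim R_t/I_Y(t),\qquad \langle Y\rangle_t=\text{the zero set of }I_Y(t).$$
The sets $\langle Y\rangle_t$ decrease with $t$ and increase with $Y$. The degree of an equidimensional $Y$ is that of its projective closure.

For a finite set $Z\subset\mathbb A^M$, let $2Z$ be the scheme defined by $I_Z^2$. A point $x\in Z$ is *separated from $Z$ in degree $t$* if some polynomial of degree at most $t$ vanishes on $Z\setminus\{x\}$ but not at $x$.

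## 3. Sections with regular singular set

This section reduces the motivic statements to dimension estimates. The method is the inclusion–exclusion of [VW, §3], which we redo because we need uniformity in $s$.

**3.1. Lemma. —** *Let $Y$ be a constructible set, and let $\Sigma\subset Y\times X$ be constructible with finite fibers $\Sigma_y$. Let $Y_l$ be the set of tuples $(y,T_1,\dots,T_l)$ in which the $T_i$ are nonempty, pairwise disjoint subsets of $\Sigma_y$. Then*
$$\sum_{l\ge0}(-1)^l[Y_l]=[\{y:\Sigma_y=\varnothing\}].$$

*Proof.* The fibers have bounded size, so the sum is finite. Let $Y_l'\subset Y_l$ be the part where the $T_i$ cover $\Sigma_y$. Forgetting $T_{l+1}$ is a bijection $Y'_{l+1}\to Y_l\setminus Y_l'$. The sum therefore telescopes to $[Y_0']$. ∎

*3.2. The main term.* Apply Lemma 3.1 to the pairs $y=(D,Z)$, where $D\in\mathrm{Sym}^nX$ and $Z$ is an $s$-element subset of $\operatorname{supp}D$. Take $\Sigma_y=\operatorname{supp}D\setminus Z$. The map sending $(Z,T_\bullet,D')$ to $(D'+Z+\sum T_i,Z,T_\bullet)$ is a bijection
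$$\coprod_{\ell(\mu)=l}w_{s,\mu}\times\mathrm{Sym}^{n-s-|\mu|}X\longrightarrow Y_l.$$
Summing over $n$ gives $\mathbf Z_X(t)\sum_\mu(-1)^{\ell(\mu)}[w_{s,\mu}]t^{s+|\mu|}=\mathbf Z_X^{[s]}(t)$. Hence
$$\mathbf P_s=\sum_\mu(-1)^{\ell(\mu)}[w_{s,\mu}]\,\mathbf L^{-(d+1)(s+|\mu|)}.\tag{1}$$
The term indexed by $\mu$ has dimension $-s-|\mu|$. In particular $\dim\mathbf P_s=-s$.

**3.3. Proposition. —** *Let $N\ge0$, and suppose $\beta_j(s+N)\ge(d+1)N$. Then $[H_j^{s,\mathrm{reg}}]\,\mathbf L^{-r}-\mathbf P_s$ has dimension at most $-s-N$.*

*Proof.* Let $W_\mu$ be the set of $(f,Z,T_\bullet)\in H_j\times w_{s,\mu}$ such that $Z$ is regular and $f$ is singular along $Z\cup\bigcup T_i$. Then $\dim W_\varnothing\le r-s$, which settles the case $N=0$. Assume $N\ge1$ and $|\mu|\le N$.

Over the open subset of $w_{s,\mu}$ where $Z\cup\bigcup T_i$ is regular, $W_\mu$ is a vector bundle of rank $r-(d+1)(s+|\mu|)$. The complement of this open set has dimension at most $d(s+N)-(d+1)N$. The fibers of $W_\mu$ over the complement have dimension at most $r-(d+1)s$, since $Z$ is regular. So this part of $W_\mu$ has dimension at most $r-s-N$. Therefore $\dim W_\mu\le r-s-|\mu|$, and
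$$[W_\mu]\equiv[w_{s,\mu}]\,\mathbf L^{r-(d+1)(s+|\mu|)}\pmod{\dim\le r-s-N}.\tag{2}$$

For $|\mu|<N$, let $W_\mu'\subset W_\mu$ be the locus where $f$ has fewer than $N$ singular points outside $Z$. Its complement is the image of $W_{(\mu,N-|\mu|)}$, so it has dimension at most $r-s-N$.

Apply Lemma 3.1 to $Y=W_\varnothing'$, taking for $\Sigma_y$ the singular points of $f$ outside $Z$. This gives
$$[H_j^{s,\mathrm{reg}}]=\sum_{|\mu|<N}(-1)^{\ell(\mu)}[W'_\mu].$$
Replace $W_\mu'$ by $W_\mu$, and use (2) and (1). ∎

Everything that remains to be proved is a statement about dimensions of constructible sets. We therefore assume from now on that $\mathbb K$ is algebraically closed.

## 4. Hilbert functions of finite sets

The next proposition is the heart of the paper. Its left side is the number of conditions imposed by double points along $Z$, minus the number of parameters on which $Z$ depends.

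**4.1. Proposition. —** *Fix integers $M\ge d$, $b\ge0$ and $1\le k\le d/2$, and fix $\epsilon>0$. There is $c>0$ such that the following holds for all large $n$. Let $X^\circ\subset\mathbb A^M$ be smooth of pure dimension $d$, and let $Z\subset X^\circ(\Omega)$ be a finite set such that*

*(i) $|Z|\le cn^{k+1}$;*

*(ii) $\langle Z\rangle_n$ is finite;*

*(iii) no point of $Z$ is separated from $Z$ in degree $n/4$.*

*Then*
$$h_{2Z\cap X^\circ}(n-b)-\operatorname{td}(Z)\ge(\gamma_k-\epsilon)|Z|.$$

We prove this in §4.7, after five lemmas.

**4.2. Lemma. —** *Let $K$ be an algebraically closed field, and let $g_1,\dots,g_p\in K[x_1,\dots,x_p]$ have degree at most $e$. Let $P$ be a set of isolated points of $V(g)$, and let $A$ be the product of the local rings of the scheme $V(g)$ at $P$. Then $A$ is spanned by polynomials of degree at most $pe$ that vanish on $V(g)\setminus P$.*

*Proof.* Write $g_i(x)-g_i(y)=\sum_\nu a_{i\nu}(x,y)(x_\nu-y_\nu)$ with $\deg a_{i\nu}<e$. Regard $\Delta=\det(a_{i\nu})$ as an element of $K[x]\otimes A$, with the $y_\nu$ lying in $A$. For a linear functional $\lambda$ on $A$, put $\Delta_\lambda=(1\otimes\lambda)\Delta$. This is a polynomial of degree at most $pe$.

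By Cramer's rule, $(x_\nu-y_\nu)\Delta\equiv0$ modulo the $g_i(x)$. So the images of the $\Delta_\lambda$ form an ideal of $A$.

If $z\in V(g)\setminus P$, then the elements $z_\nu-y_\nu$ generate the unit ideal of $A$ and annihilate $\Delta(z,y)$. Hence every $\Delta_\lambda$ vanishes at $z$.

If $z\in P$, then $\Delta(z,y)$ is the determinant of a matrix expressing the regular sequence $g(y)$ in terms of the regular sequence $y-z$. Such a determinant generates the socle of the local ring $A_z$ [BrH, §2.3], and in particular is nonzero. So some $\Delta_\lambda$ is nonzero at $z$. The ideal thus lies in no maximal ideal, and equals $A$. ∎

**4.3. Lemma. —** *Let $e\ge1$.*

*(a) If $S\subset\mathbb P^M$ is closed, reduced and of pure dimension $l$, then $h^0(S,\mathcal O(t))\le\deg S\binom{t+l}{l}$ for $t\ge0$. Hence the same bound holds for $h_S(t)$ when $S\subset\mathbb A^M$ is reduced of pure dimension $l$.*

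*(b) Let $Y\subset\mathbb A^M$ be a closed subscheme whose irreducible components all have dimension $l$ and are components of $\langle Y\rangle_e$. Then $h_Y(t)\ge\deg Y\binom{t-Me+l}{l}$ for $t\ge Me$.*

*(c) Let $Y\subset \mathbb A^M$ be a closed subset, and let $S$ be a union of $l$-dimensional components of $\langle Y\rangle_e$. Then $e^l\deg S\le(2M)^Mh_Y(e)$.*

*Proof.* (a) The case $l=0$ is clear. For $l>0$, a general hyperplane section $S'$ is reduced and $H^0(S,\mathcal O(-1))=0$. So $h^0(S,\mathcal O(t))\le\sum_{i=0}^th^0(S',\mathcal O(i))$, and we conclude by induction.

(b) Choose linear coordinates so that the projection to the last $l$ coordinates $u_1,\dots,u_l$ is finite on $Y$, of degree $\deg Y$. Put $K=\Omega(u)$. The generic fiber $Y_K\subset\mathbb A_K^{M-l}$ has length $\deg Y$.

Take $M-l$ general elements $g_i\in I_Y(e)$. The components of $Y$ are components of $V(g)$. So $Y_K$ is a subscheme of $V(g)_K$ supported at isolated points. By Lemma 4.2 over $\overline K$, there are $\deg Y$ monomials of degree at most $Me$ that form a $K$-basis of $\mathcal O(Y_K)$. Their products with the monomials in $u$ of degree at most $t-Me$ are linearly independent over $\Omega$ in $\mathcal O(Y)$.

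(c) For a degree-compatible monomial order, $h_S(t)$ counts the standard monomials of degree at most $t$. The map $x^\alpha\mapsto x^{\lfloor\alpha/q\rfloor}$ preserves standard monomials and has fibers of size at most $q^M$. Hence $h_S(qt)\le q^Mh_S(t)$.

Since $I_Y(e)\subset I_S(e)$, part (b) applies to $S$, and
$$e^l\deg S\le h_S(2Me)\le(2M)^Mh_S(e)\le(2M)^Mh_Y(e).\qquad∎$$

If $\langle Z\rangle_n$ is finite and $S$ has pure dimension $l$, then $l$ general elements of $I_Z(n)$ cut $S$ in a finite set. Bézout's inequality gives
$$|Z\cap S|\le n^l\deg S.\tag{3}$$
The next lemma refines this.

**4.4. Lemma. —** *Let $S\subset\mathbb A^M$ be reduced of pure dimension $l\ge1$. Let $Z\subset S$ be finite, with $\langle Z\rangle_n$ finite. Then*
$$|Z|+l!\,\big(h_S(n)-h_Z(n)\big)\le(n+l)^l\deg S.$$

*Proof.* The space $V=I_Z(n)/I_S(n)$ has dimension $h_S(n)-h_Z(n)$. It embeds in the direct sum of the corresponding spaces for the components of $S$. So we may assume that $S$ is irreducible.

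Let $V'=V\cdot R_l\subset\mathcal O(S)$. This linear system has finite base locus, which contains $Z$. It contains $uR_1$ for some $u\ne0$, so it maps $S$ birationally onto a projective variety $S'$. Thus $l$ general members of $V'$ meet $S$ in a finite set containing $Z$ and $\deg S'$ further points. By Bézout's inequality,
$$|Z|+\deg S'\le(n+l)^l\deg S.$$

It remains to show that $\deg S'\ge l!\dim V$. Choose a smooth point of $S$, and polynomials $z_1,\dots,z_l$ of degree one that are local parameters there. For $0\ne u\in\mathcal O(S)$, let $\operatorname{val}(u)\in\mathbb N^l$ be the lexicographically least exponent in its power series expansion. The space $V$ has a basis $(u_i)$ with distinct values $\operatorname{val}(u_i)$.

The elements $u_i^qz^\alpha$, for $\alpha\in\{0,\dots,q-1\}^l$, lie in $(V')^q$. They have distinct values $q\operatorname{val}(u_i)+\alpha$, so they are linearly independent. Hence the Hilbert function of $S'$ satisfies $\dim(V')^q\ge q^l\dim V$. Let $q\to\infty$. ∎

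**4.5. Lemma. —** *Let $S\subset\mathbb A^M$ be reduced of pure dimension $l$, and suppose its components are components of $\langle S\rangle_e$. Let $Z\subset S$ be finite, and let $2Me\le t\le n$. Then*
$$h_{2Z}(t)\ge(M-l+1)\left(h_Z(n)-\deg S\left[\binom{n+l}{l}-\binom{t-2Me+l}{l}\right]\right).$$

*Proof.* Choose linear coordinates so that $\partial_1,\dots,\partial_{M-l}$ span a complement to the tangent space of $S$ at the generic point of each component. Define
$$\Phi:R\to\mathcal O(S)^{M-l+1},\qquad f\mapsto(f,\partial_1f,\dots,\partial_{M-l}f).$$
The kernel of $\Phi$ is an ideal containing $I_S^2$, and it agrees with $I_S^2$ at the generic points of $S$. It defines a scheme $Y$ supported on $S$, of degree $(M-l+1)\deg S$, with $\langle Y\rangle_{2e}\subset\langle S\rangle_e$. By Lemma 4.3(b),
$$\dim\Phi(R_t)=h_Y(t)\ge(M-l+1)\deg S\binom{t-2Me+l}{l}.$$

Now $\Phi(R_t)$ lies in $(R_n/I_S(n))^{M-l+1}$, whose dimension is bounded by Lemma 4.3(a). This bounds the codimension of $\Phi(R_t)$ in that space. Its image in the quotient $(R_n/I_Z(n))^{M-l+1}$ has no larger codimension. Finally, that image is a quotient of $R_t/I_{2Z}(t)$. ∎

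**4.6. Lemma. —** *Let $Z\subset\mathbb A^M(\Omega)$ be finite, with $\langle Z\rangle_n$ finite and $\dim\langle Z\rangle_e\le k$. Then*
$$\operatorname{td}(Z)\le Mh_Z(e)+k\,h_Z(n).$$

*Proof.* Choose $Z_0\subset Z$ with $|Z_0|=h_Z(e)$ and $I_{Z_0}(e)=I_Z(e)$. Then $\langle Z\rangle_e$ is defined over $F=\mathbb K(Z_0)$, which has transcendence degree at most $Mh_Z(e)$.

Let $u=(u_1,\dots,u_k)$ be a point of $I_Z(n)^k$ that is generic over $F(Z)$. The set $\langle Z\rangle_e\cap V(u)$ is finite and contains $Z$. So $Z$ is algebraic over $F(u)$, and
$$\operatorname{td}(Z/F)+k\big(\dim R_n-h_Z(n)\big)=\operatorname{td}(Z,u/F)=\operatorname{td}(u/F)\le k\dim R_n.\qquad∎$$

**4.7. Proof of Proposition 4.1.** Let $0<\theta\le1/2$ be a parameter. In this proof, implied constants depend only on $M$.

*Step 1: choosing a scale.* Put $T=\lceil k/\theta\rceil$ and $\epsilon_T=1/(4M)$. For $0\le i<T$ put $\epsilon_i=\theta\epsilon_{i+1}^k$. Let $e_i=\lfloor\epsilon_in\rfloor$, and take $c=\epsilon_0^{k+1}/(k+1)!$. We assume $n$ is large enough that $e_0\ge\max(b,1)$.

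We have $\dim\langle Z\rangle_{e_0}\le k$. Otherwise $|Z|\ge h_Z(e_0)\ge\binom{e_0+k+1}{k+1}>cn^{k+1}$, contradicting (i).

Also, no point of $Z$ is isolated in $\langle Z\rangle_{e_T}$. Otherwise Lemma 4.2, applied to $M$ general elements of $I_Z(e_T)$, would separate that point from $Z$ in degree $Me_T\le n/4$, contradicting (iii).

So for each $x\in Z$, the local dimensions $\delta_i(x)=\dim_x\langle Z\rangle_{e_i}$ form a nonincreasing sequence in $\{1,\dots,k\}$. By pigeonhole, there is $i<T$ such that $\delta_i(x)=\delta_{i+1}(x)$ for all but $\theta|Z|$ points $x$. Put $e=e_i$ and $e'=e_{i+1}$.

For $1\le l\le k$, define
$$Z'_l=\{x\in Z:\delta_i(x)=\delta_{i+1}(x)=l\}.$$
Let $S_l$ be the union of the $l$-dimensional components of $\langle Z\rangle_{e'}$ that meet $Z_l'$. Then $Z_l'\subset S_l$. Each component of $S_l$ is also a component of $\langle Z\rangle_e$, and hence of $\langle S_l\rangle_e$.

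Lemma 4.3(c), applied at the larger scale $e'$, gives $(e')^l\deg S_l=O(|Z|)$. Since $(e/n)(n/e')^l\le2^k\theta$, we obtain
$$e\,n^{l-1}\deg S_l=O(\theta|Z|).\tag{4}$$
All errors below are controlled by (4). For example, Lemma 4.3(a) gives
$$h_Z(e)\le\theta|Z|+\sum_lh_{S_l}(e)=O(\theta|Z|).\tag{5}$$

*Step 2: separating the dimensions.* Put $Z_l=Z_l'\setminus\bigcup_{p>l}\langle S_p\rangle_e$. We claim that this discards only $O(\theta|Z|)$ points.

Since $\langle S_p\rangle_e\subset\langle Z\rangle_e$, a point of $Z_l'\cap\langle S_p\rangle_e$ lies on a component of $\langle S_p\rangle_e$ of some dimension $\nu\le l<p$. By Lemma 4.3(c) and (a), the $\nu$-dimensional components have total degree $O(e^{p-\nu}\deg S_p)$. By (3) and (4), the number of points of $Z$ on them is
$$O(e^{p-\nu}n^\nu\deg S_p)=O(e\,n^{p-1}\deg S_p)=O(\theta|Z|).$$
This proves the claim.

Set $\Lambda=\sum_lh_{Z_l}(n)$. The $Z_l$ cover all but $O(\theta|Z|)$ points of $Z$, so
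$$h_Z(n)\le\Lambda+O(\theta|Z|).\tag{6}$$

A general $\psi_p\in I_{S_p}(e)$ vanishes on $Z_p$ and at no point of $Z_l$ for $l<p$. Hence $\prod_{p>l}\psi_p^2$ is a unit along $Z_l$ and vanishes on $2Z_p$ for every $p>l$. Multiplying $R_t$ by these polynomials, with $t=n-b-2ke$, gives the triangular estimate
$$h_{2Z}(n-b)\ge\sum_lh_{2Z_l}(t).$$
We have $2Me\le t\le n$ and $n-t=O(e)$. So Lemma 4.5 and (4) give
$$h_{2Z}(n-b)\ge(M-k+1)\Lambda-O(\theta|Z|).\tag{7}$$

*Step 3: counting.* By Lemmas 4.4 and 4.3(b),
$$l!\,h_{Z_l}(n)\ge|Z_l|-\big((n+l)^l-(n-Me)^l\big)\deg S_l.$$
Using (4) and summing over $l$, we get
$$\Lambda\ge|Z|/k!-O(\theta|Z|).\tag{8}$$

Choose coordinates so that $\partial_1,\dots,\partial_{M-d}$ are transverse to $X^\circ$ at every point of $Z$. A polynomial vanishes on $2Z$ if and only if it vanishes on $2Z\cap X^\circ$ and these $M-d$ derivatives of it vanish on $Z$. Therefore
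$$h_{2Z\cap X^\circ}(n-b)\ge h_{2Z}(n-b)-(M-d)h_Z(n).$$
By Lemma 4.6 and (5), $\operatorname{td}(Z)\le k\,h_Z(n)+O(\theta|Z|)$. Combining these with (6) and (7),
$$h_{2Z\cap X^\circ}(n-b)-\operatorname{td}(Z)\ge(d-2k+1)\Lambda-O(\theta|Z|).$$
Now apply (8), and take $\theta$ small in terms of $\epsilon$ and $M$. ∎

## 5. Irregular singular sets

We now prove Theorem 1.3(a), Corollary 1.9 and Theorem 1.5.

*5.1. Passing to polynomials.* Fix $a_0$ such that $\mathcal L^a$ is very ample for all $a\ge a_0$. Embed $X\subset\mathbb P^M$ by $\mathcal O(1)=\mathcal L^{a_0}$. Let $j$ be large and put $q=\lfloor j/a_0\rfloor$. Both $\mathcal L^j(1-q)$ and $\mathcal L^{-j}(q+2)$ are very ample.

A section $f\in H_j$ is singular at $x$ if and only if $fu$ is singular at $x$ for every section $u$ of $\mathcal L^{-j}(q+2)$. These products are restrictions of forms of degree $q+2$. By the Jacobian criterion, the singular set of $f$ is therefore cut out in $\mathbb P^M$ by forms of degree at most $n:=q+b-1$, where $b$ is a constant.

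Given a finite set $\Sigma\subset X(\Omega)$, remove a $\mathbb K$-rational hyperplane that misses it. This places $\Sigma$ in an affine variety $X^\circ\subset\mathbb A^M$. Let $\rho(\Sigma)$ be the rank of the map from $H_j$ to the $1$-jets along $\Sigma$. Multiplying by a section of $\mathcal L^j(1-q)$ with no zero on $\Sigma$ shows that
$$\rho(\Sigma)\ge h_{2\Sigma\cap X^\circ}(n-b).$$

Now delete points from $\Sigma$ one at a time, each time choosing a point that is separated from the current set in degree $n/4$. Stop when no such point remains, and call the resulting set the *core* of $\Sigma$. A nonempty core has more than $n/4$ points, since products of linear polynomials separate the points of a smaller set.

**5.2. Lemma. —** *Let $Z$ be the core of $\Sigma$. Then*
$$\rho(\Sigma)-\operatorname{td}(\Sigma)\ge|\Sigma\setminus Z|+h_{2Z\cap X^\circ}(n-b)-\operatorname{td}(Z).$$
*If $Z$ is empty, then $\Sigma$ is regular.*

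*Proof.* Suppose $\phi$ separates $x$ from the current set in degree $n/4$. Then $\phi^2R_1\subset R_{n-b}$ vanishes doubly at the other points and realizes every $1$-jet at $x$. So deleting $x$ lowers the Hilbert function of the double points in $X^\circ$, in degree $n-b$, by exactly $d+1$. It lowers the transcendence degree by at most $d$. ∎

**5.3. Proposition. —** *Let $1\le k\le d/2$ and $\epsilon>0$. There is $c>0$ such that the following holds for large $j$ and $s\le cj^{k+1}$. If $f\in H_j^s(\Omega)$ and $Z$ is the core of its singular set, then*
$$r-\operatorname{td}(f)\ge s-|Z|+(\gamma_k-\epsilon)|Z|.$$

*Proof.* Let $\Sigma$ be the singular set. The section $f$ lies in a vector space of dimension $r-\rho(\Sigma)$ defined over $\mathbb K(\Sigma)$. So $r-\operatorname{td}(f)\ge\rho(\Sigma)-\operatorname{td}(\Sigma)$. By §5.1, $\langle Z\rangle_n\subset\Sigma$ is finite. Now apply Lemma 5.2 and Proposition 4.1. ∎

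**5.4. Lemma. —** *There is $c_0>0$ such that, for large $j$ and $s\le c_0j^d$, we have $\beta_j(s)\ge c_0j$ and*
$$\dim\left([H_j^{s,\mathrm{reg}}]\,\mathbf L^{-r}-\mathbf P_s\right)\le-s-c_0j.$$
*In particular, $H_j^{s,\mathrm{reg}}$ has codimension exactly $s$.*

*Proof.* Put $e=\lfloor n/8\rfloor$. Suppose that $|\Sigma|=s\le\binom{e+d}{d}$ and $\operatorname{td}(\Sigma)\ge ds-e$. Adjoin the points of $\Sigma$ to $\mathbb K$ one at a time. At most $e$ of them raise the transcendence degree by less than $d$. The others form a subset $\Sigma_0$ with $\operatorname{td}(\Sigma_0)=d|\Sigma_0|$.

Let $x\in\Sigma_0$, and let $X'$ be the component of $X^\circ$ containing it. Since $h_{X'}(e)\ge\binom{e+d}{d}$, some element of $R_e$ defined over $\mathbb K(\Sigma_0\setminus\{x\})$ vanishes on $\Sigma_0\setminus\{x\}$ but not on all of $X'$. It does not vanish at $x$, because $x$ is generic over that field. After multiplying by at most $e$ linear polynomials, it separates $x$ from $\Sigma$ in degree $2e\le n/4$.

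So the core of $\Sigma$ lies in $\Sigma\setminus\Sigma_0$. It has at most $e$ points, and is therefore empty. Thus $\Sigma$ is regular, and we have shown that $\beta_j(s)>e$ for $s\le\binom{e+d}{d}$. The remaining assertions follow from Proposition 3.3, with $N$ a small multiple of $j$. ∎

**5.5. Proof of Theorem 1.3(a).** Since $m\le d$, Lemma 5.4 handles $H_j^{s,\mathrm{reg}}$. It suffices to show that, for some $c>0$,
$$\operatorname{codim}H_j^{s,\mathrm{irr}}\ge s+cj\qquad\text{for }s\le cj^m.\tag{9}$$
An irregular set has a core with more than $n/4$ points. If $m=1$, this shows that $H_j^{s,\mathrm{irr}}$ is empty when $c$ is small.

If $m\ge2$, put $k=m-1$. Then $k!+2k\le d$, so $k\le d/2$ and $\gamma_k\ge1+1/k!$. Proposition 5.3, with $\epsilon=1/(2\cdot k!)$, gives $r-\operatorname{td}(f)\ge s+n/(8\cdot k!)$ for every $f\in H_j^{s,\mathrm{irr}}(\Omega)$. This proves (9). ∎

*5.6. Proof of Corollary 1.9.* Near a section with exactly $s$ nodes and no other singular point, the nodal locus is defined analytically by the vanishing of $s$ critical values. So each of its components has codimension at most $s$. By (9), the regular sections are dense in each component.

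The set $H_j^{s,\mathrm{reg}}$ has dimension $r-s$ and lies in the image of the irreducible variety $W_\varnothing$ of §3.3, which also has dimension $r-s$. So it is dense in that image. Its general member is nodal: if $\phi$ separates $x$ from a generic $\Sigma$ as in Lemma 5.4, then $\phi^2R_2$ supplies sections singular along $\Sigma$ with arbitrary Hessian at $x$. ∎

For Theorem 1.5 we need a much longer range than Lemma 5.4 provides. We use the following special case of [AH, Thm. 1.1], which holds in any characteristic.

**5.7. Theorem (Alexander–Hirschowitz). —** *Let $X$ be smooth, projective and irreducible, of dimension at least $2$. For all large $j$ and every generic union $Y$ of fat points of multiplicity at most $3$, the restriction map $H_j\to H^0(Y,\mathcal L^j)$ has maximal rank.*

**5.8. Proposition. —** *Let $X$ be irreducible. There is a constant $C$ such that, for large $j$, we have $\beta_j(s)>N$ whenever $N\ge1$ and $CN\le\min(j,\,r-(d+1)s)$.*

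*Proof.* If $d=1$ and $r-2s$ is large, every $s$-element set is regular by Riemann–Roch. Let $d\ge2$, and suppose that $\Sigma$ is irregular, with $|\Sigma|=s$ and $\operatorname{td}(\Sigma)\ge ds-N$. As in Lemma 5.4, write $\Sigma=\Sigma_0\sqcup\Sigma_1$ with $\Sigma_0$ generic and $|\Sigma_1|\le N$.

There is a nontrivial relation $\sum_{x\in\Sigma}\xi_x=0$ in $H_j^\vee\otimes\Omega$, where $\xi_x$ is a functional on the $1$-jets at $x$. The support of this relation is irregular, so it has more than $n/4$ points. For $C$ large we can therefore choose $T\subset\Sigma_0$ with $|T|=5N+1$ and $\xi_x\ne0$ for all $x\in T$.

For $C$ large, the union of triple points along $T$ and double points along $\Sigma_0\setminus T$ has length at most $r$. By Theorem 5.7, it imposes independent conditions on $H_j$.

Let $F=\mathbb K(\Sigma_0\setminus T)$. Let $U\subset H_j^\vee\otimes F$ be spanned by the functionals on $1$-jets along $\Sigma_0\setminus T$. For $x\in T$, define a vector bundle $B_x$ on $X$ as follows. If $\xi_x$ is a multiple of evaluation at $x$, take the line bundle of evaluation functionals. Otherwise take the bundle of all functionals on $1$-jets. Addition gives an $F$-morphism of total spaces
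$$J:\prod_{x\in T}B_x\longrightarrow (H_j^\vee\otimes F)/U.$$

The point $p=(x,\xi_x)_{x\in T}$ satisfies $\operatorname{td}(p/F)\ge d|T|$. Its image is $-\sum_{x\in\Sigma_1}\xi_x$, so $\operatorname{td}(J(p)/F)\le(2d+1)N$. The fiber of $J$ through $p$ thus has dimension at least $d|T|-(2d+1)N$ at $p$.

We now bound the kernel of $dJ_p$. The tangent space of $B_x$ maps to functionals on the $2$-jets at $x$, and these spaces of functionals are independent modulo $U$. So the kernel is a direct sum of local kernels. In local coordinates, write $\xi_x(f)=\alpha f(x)+\partial_wf(x)$. A tangent vector $(\dot x,\dot\alpha,\dot w)$ maps to the functional
$$f\mapsto\big(\dot\alpha f+\alpha\,\partial_{\dot x}f+\partial_{\dot w}f+\partial_{\dot x}\partial_wf\big)(x).$$
If $w=0$, then $\dot w=0$ by the choice of $B_x$ and $\alpha\ne0$, so the local kernel is zero. If $w\ne0$, vanishing on quadratic terms forces $\dot x$ to be proportional to $w$, and $\dot x$ then determines $\dot\alpha$ and $\dot w$. So each local kernel has dimension at most $1$.

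It follows that $(d-1)|T|\le(2d+1)N\le5(d-1)N$. This contradicts $|T|=5N+1$. ∎

**5.9. Proof of Theorem 1.5.** Put $N=\lfloor c\min(j,\,r-(d+1)s)\rfloor$. If $c$ is small and $N\ge1$, Proposition 5.8 gives $\beta_j(s+N)>(d+1)N$. Proposition 3.3 then applies, as it does trivially when $N=0$. ∎

## 6. Families with too many singular points

This section proves Theorems 1.3(b) and 1.6. Let $v=(\mathcal L^d)$ be the top self-intersection number, so that $r=(1+o(1))vj^d/d!$. We first show that singular points in general position can be added to a family at the cost of one condition each.

**6.1. Lemma. —** *There is $c_1>0$ such that the following holds for large $j$. Let $S\subset X$ be a nowhere dense subscheme cut out by sections of $\mathcal L^a$, where $a\le0.45j$. Let $F\subset H_j$ be a nonempty constructible set that is stable under translation by $Q=H^0(X,I_S^2\otimes\mathcal L^j)$. If $s'\le c_1j^d$, then the members of $F$ with exactly $s'$ singular points off $S$ form a set of dimension at least $\dim F-s'$.*

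*Proof.* Since $j-2a\ge j/10$, Lemma 5.4 gives $\beta_{j-2a}(s'+1)>d$ for $c_1$ small. So for general $P\in\mathrm{Conf}^{s'}(X\setminus S)$, the set $P\cup\{x\}$ is regular for $\mathcal L^{j-2a}$ for every $x\notin P$.

If also $x\notin S$, choose a linear combination $g$ of the equations of $S$ with no zero on $P\cup\{x\}$. Since $g^2H_{j-2a}\subset Q$, the space $Q$ surjects onto the $1$-jets along $P\cup\{x\}$.

Hence, in each coset of $Q$, the sections singular along $P$ form an affine space of codimension $(d+1)s'$. Its general member has no other singular point off $S$, because each such point would impose $d+1$ further conditions. Now let $P$ vary in its $ds'$ parameters, and note that the section determines $P$. ∎

*6.2. The basic family.* Let $1\le k\le d/2$ and $a_0\le a\le0.45j$. Let $S$ be the smooth $k$-dimensional complete intersection of general sections $g_1,\dots,g_{d-k}$ of $\mathcal L^a$. Put
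$$D=va^{d-k},\qquad s_0=D(j-a)^k,\qquad \mathcal J=(g_1,\dots,g_k)+I_S^2.$$

Since $I_S/\mathcal J\cong(\mathcal L^{-a}|_S)^{d-2k}$, the space $H^0(X,\mathcal J\otimes\mathcal L^j)$ has codimension at most $(d-2k+1)h^0(S,\mathcal L^j)$ in $H_j$.

A section $f$ in this space vanishes on $S$, and along $S$ it satisfies $df=\sum_{i\le k}A_i\,dg_i$ with $A_i\in H^0(S,\mathcal L^{j-a})$. Any restrictions $A_i$ of sections of the very ample bundle $\mathcal L^{j-a}$ on $X$ can occur. By Bertini's theorem, a general $f$ therefore has exactly $s_0$ singular points on $S$. This condition is stable under translation by $Q$, so Lemma 6.1 gives
$$\operatorname{codim}H_j^s\le s-s_0+(d-2k+1)\,h^0(S,\mathcal L^j)\qquad\text{for }s_0\le s\le s_0+c_1j^d.\tag{10}$$
The sections exhibiting (10) have $s_0$ singular points on $S$.

Finally, Lemma 4.3(a) gives, uniformly in $a$,
$$h^0(S,\mathcal L^j)\le h^0(S,\mathcal O(q+2))\le(1+o(1))\,Dj^k/k!.\tag{11}$$

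**6.3. Proof of Theorem 1.6.** Proposition 5.3 gives $\operatorname{codim}H_j^s\ge(\min(1,\gamma_k)-o(1))s$. Lemma 5.4 gives $\operatorname{codim}H_j^s\le s$, since $k+1\le d$.

For the remaining upper bound, apply §6.2 with $a=\lfloor(s/(vj^k))^{1/(d-k)}\rfloor$. Then $a\to\infty$ and $a=o(j)$, so $s_0\le s$ and $s_0=(1-o(1))s$. By (10) and (11), $\operatorname{codim}H_j^s\le(\gamma_k+o(1))s$. ∎

**6.4. Proof of Theorem 1.3(b).** If $H_j^s$ is empty or has codimension less than $s$, then $\dim E(j,s)\ge-s$, because $\dim\mathbf P_s=-s$. This settles the case $s>r$. It also settles $d=1$, where $H_j^s$ is empty for $s>vj/2$.

*The case $d=2$.* Use §6.2 with $k=1$ and $a=a_0$. Then $s_0=Dj+O(1)$ and $h^0(S,\mathcal L^j)=Dj+O(1)$. Since $2s_0>h^0(S,\mathcal L^j)$, any set with $s_0$ points on the curve $S$ is irregular. So (10) gives $\operatorname{codim}H_j^{s,\mathrm{irr}}\le s+O(1)$ for $s_0\le s\le c_1j^2$.

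For $s\le c_0j^2$, Lemma 5.4 shows that $E(j,s)$ differs from $[H_j^{s,\mathrm{irr}}]\mathbf L^{-r}$ by a class of dimension at most $-s-c_0j$. The claim follows.

In the remaining cases we show that $\operatorname{codim}H_j^s<s$ for $Cj^m\le s\le r$.

*The case $d=3$.* Let $g$ be a product of $p\ge1$ general sections of $\mathcal L^{a_0}$, where $a=pa_0\le0.45j$. Put $S=V(g)$, a normal crossings divisor. Choose $u$ with $j-2u\in\{a_0,a_0+1\}$, and fix a general $B\in H_{j-2u}$. Consider the sections
$$f=h^2B+gA,\qquad h\in H_u,\quad A\in H_{j-a}.$$

At a point of $S$ where $h\ne0$, the section $f$ is nonsingular, because $V(B)$ is smooth and transverse to the components of $S$. At a point of $S$ where $h=0$, we have $df=A\,dg$. So for general $h$ and $A$, the number of singular points on $S$ is
$$s_0=vu\left(a(j-a)+\binom p2a_0^2\right).$$

Let $F$ be the set of such $f$ with exactly $s_0$ singular points on $S$. It is stable under translation by $g^2H_{j-2a}$. The section $f$ determines $h|_S$ up to finitely many signs, so $\dim F\ge r_u-r_{u-a}+r_{j-a}$. All these indices are large, and Riemann–Roch gives
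$$\operatorname{codim}F\le va\left(\tfrac38j^2-\tfrac14aj\right)+O(aj).$$
On the other hand, $s_0\ge va\left(\tfrac12j^2-\tfrac12aj\right)-O(aj)$. Since $a\le0.45j$, we get $\operatorname{codim}F<s_0$ for large $j$.

As $p$ increases, $s_0$ starts at $O(j^2)$ and grows in steps of size $O(j^2)$. It ends at $(0.174375+o(1))vj^3$, which exceeds $r$. Lemma 6.1 fills the gaps between consecutive values.

*The case $d\ge4$, with $Cj^m\le s\le c_1j^d$.* Here $2\le m\le d/2$. Indeed, this is clear if $m=2$, and otherwise $d\ge(m-1)!+2(m-1)\ge2m$.

Use §6.2 with $k=m$ and $a$ fixed, so that $s_0=O(j^m)$. By (10), it suffices to show that
$$(d-2m+1)\,h^0(S,\mathcal L^j)<s_0.$$
If $\gamma_m<1$, this follows from (11). Otherwise $d-2m+1=m!$, and so $d-m\ge3$. Put $\kappa=(K_X\cdot\mathcal L^{d-1})/v$. Adjunction and Riemann–Roch give
$$s_0-m!\,h^0(S,\mathcal L^j)=Dm\left(\frac{(d-m)a+\kappa}{2}-a\right)j^{m-1}+O(j^{m-2}).$$
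This is positive for large $j$, provided $a$ was chosen large enough.

*The case $d\ge4$, with $c_1j^d\le s\le r$.* Use §6.2 with $k=\lfloor d/2\rfloor$ and $a\le0.29j$. The number $s_0=va^{d-k}(j-a)^k$ increases with $a$, in steps of size $O(j^{d-1})$. Its final value exceeds $r$, because $d!\,(0.29)^{d-k}(0.71)^k>1$: the left side exceeds $1.01$ for $d=4$, and it increases with $d$.

So we can choose $a$ with $0\le s-s_0=O(j^{d-1})$. Then $a/j$ is bounded away from $0$. By (11),
$$\frac{(d-2k+1)\,h^0(S,\mathcal L^j)}{s_0}\le(1+o(1))\,\frac{d-2k+1}{k!\,(0.71)^k}.$$
The last fraction is less than $1$ for $d=4$, since $2(0.71)^2>1$. It is less than $1$ for $d\ge6$, since $k!\,(0.71)^k>2$ for $k\ge3$. In these dimensions (10) finishes the proof.

For $d=5$ we have $k=2$ and $j-3a\ge0.13j$. The Koszul complex and Serre vanishing then give
$$h^0(S,\mathcal L^j)=r_j-3r_{j-a}+3r_{j-2a}-r_{j-3a}=\tfrac12D\left(j^2-3aj+\tfrac52a^2+O(j)\right).$$
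Hence $s_0-2h^0(S,\mathcal L^j)=D\left(aj-\tfrac32a^2+O(j)\right)>0$, and (10) applies again. ∎

## References

[AH] J. Alexander and A. Hirschowitz, *An asymptotic vanishing theorem for generic unions of multiple points*, Invent. Math. 140 (2000), 303–325.

[Ba] I. Banerjee, *Error terms for the motives of discriminant complements and a Cayley–Bacharach theorem*, arXiv:2403.07272.

[BBF] E. Ballico, M. C. Brambilla and C. Fontanari, *Terracini loci and a codimension one Alexander–Hirschowitz theorem*, arXiv:2407.18751.

[BH] M. Bilu and S. Howe, *Motivic Euler products in motivic statistics*, Algebra Number Theory 15 (2021); arXiv:1910.05207.

[BrH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[Ch] M. Chardin, *Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique*, Bull. Soc. Math. France 117 (1989), 305–318.

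[CNS] A. Chambert-Loir, J. Nicaise and J. Sebag, *Motivic Integration*, Progr. Math. 325, Birkhäuser, 2018.

[CP] M. Chardin and P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999), 471–481.

[DH] R. Das and S. Howe, *Cohomological and motivic inclusion-exclusion*, arXiv:2204.04165.

[EGH] D. Eisenbud, M. Green and J. Harris, *Higher Castelnuovo theory*, Astérisque 218 (1993), 187–202.

[GLS] G.-M. Greuel, C. Lossen and E. Shustin, *Equisingular families of projective curves*, arXiv:math/0612310.

[Gu] J. Gunther, *Random hypersurfaces and embedding curves in surfaces over finite fields*, arXiv:1510.04733.

[K1] R. Kloosterman, *Nodal surfaces with obstructed deformations*, arXiv:1612.06726.

[K2] R. Kloosterman, *Maximal families of nodal varieties with defect*, arXiv:1310.0227.

[KK] K. Kaveh and A. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012), 925–978.

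[NW] Z. Nie and A. Y. Wang, *Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry*, J. Combin. Theory Ser. A 134 (2015), 196–220.

[O] OpenAI, *Commuting division-coefficient forms and the Artinian Eisenbud–Green–Harris conjecture*, preprint, 2026.

[Se] B. Segre, *Sul massimo numero di nodi delle superficie di dato ordine*, Boll. Un. Mat. Ital. (3) 2 (1947), 204–212.

[SS] G. Scheja and U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975), 174–190.

[VW] R. Vakil and M. M. Wood, *Discriminants in the Grothendieck ring*, Duke Math. J. 164 (2015), 1139–1185; erratum, Duke Math. J. 169 (2020), 799–800.

[W] M. N. Walsh, *The polynomial method over varieties*, Invent. Math. 222 (2020), 469–512.
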